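\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\avg}{\tfrac1n\textstyle\sum_i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\tO}{\widetilde O}
\newcommand{\sle}{\le_{\mathrm{sos}}}
\newcommand{\sge}{\ge_{\mathrm{sos}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\lead}[1]{\medskip\noindent\emph{#1:}}
\DeclareMathOperator{\vol}{vol}
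\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\title{Private and Robust Gaussian Estimation without Pseudoexpectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopkins, Kamath, Majid, and Narayanan proved that a high-dimensional Gaussian can be learned in polynomial time, under differential privacy and adversarial corruption, from a nearly optimal number of samples. We give a short proof of their theorem, for both pure and approximate privacy. Their Sum-of-Squares relaxations of degrees $6$ and $12$ are replaced by two explicit semidefinite programs, each analyzed by elementary inequalities, and pure privacy is deduced from approximate privacy. The proof also lowers a $\log^2(1/\beta)$ term in the sample complexity to $\log(1/\beta)$, where $\beta$ is the failure probability, and gives error $O(\eta\log(1/\eta))$ at corruption rate $\eta$.
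\end{abstract}

\section{Introduction}

To \emph{learn a Gaussian} is to take samples from an unknown $\cN(\mu,\Sigma)$ on $\R^d$ and return a Gaussian close to it in total variation distance. We ask two further things of the learner.

\lead{Robustness} It should stay accurate after an adversary replaces a small fraction of the samples.

\lead{Privacy} Its output should reveal little about any one input point, whatever the other points are.

\medskip
Hopkins, Kamath, Majid, and Narayanan \cite{HKMN23} achieved both in polynomial time with nearly optimal sample complexity. They run the exponential mechanism with a score that counts how many points must be changed to make a candidate parameter fit the data. Most of their proof goes into making this efficient. It uses three score functions defined by approximate pseudoexpectations, Sum-of-Squares (SoS) proofs of accuracy on random data and of stability on arbitrary data, a pointwise-accurate Markov chain sampler, and a chaining bound for fourth moments.

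We keep their use of the exponential mechanism and replace the rest. There are two main changes.

\lead{One linear matrix inequality for accuracy} Near a known estimate, a single matrix inequality in the candidate parameter and one weight per sample is enough to halve the error. The same inequality treats means and covariances.

\lead{One comparison for preconditioning} A constant-factor estimate comes from a program with $n+1$ unknown quartic forms. A three-line argument shows that any two of its solutions are within a factor $20$, on every dataset. This gives accuracy and privacy together.

\subsection{Results}

A \emph{dataset} is a sequence of $n$ points of $\R^d$. The \emph{distance} between two datasets is the number of positions where they differ.

\begin{definition}[Differential Privacy \cite{DMNS06}]
An algorithm $\mathcal A$ is $(\eps,\delta)$-DP if $\Pr[\mathcal A(X)\in E]\le e^\eps\Pr[\mathcal A(X')\in E]+\delta$ for all events $E$ and all datasets $X,X'$ at distance $1$. The case $\delta=0$ is \emph{pure} DP.
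\end{definition}

\begin{definition}[Strong Contamination]
An \emph{$\eta$-corrupted sample} from $P$ is a dataset chosen arbitrarily, after seeing $n$ independent draws from $P$, within distance $\eta n$ of those draws.
\end{definition}

Throughout, $\alpha,\beta,\delta,\eps\in(0,1)$, $K,R>1$, and $0<\eta<\eta^*$ for an absolute constant $\eta^*$. The notation $\tO$ hides a fixed power of $\log(2d/(\alpha\eps))$. Running time is measured in the bit length of the input.

\subsubsection{Gaussians in Total Variation Distance}

\begin{theorem}[Pure DP]\label{thm:pure}
There is a polynomial-time $(\eps,0)$-DP algorithm with the following property. Suppose $\|\mu\|\le R$ and $K^{-1}I\preceq\Sigma\preceq KI$. From an $\eta$-corrupted sample from $\cN(\mu,\Sigma)$ of size
\[
n\ge\tO\left(\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2+\log(1/\beta)}{\alpha\eps}\right)+O\left(\frac{d^2\log K+d\log R}{\eps}\right),
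\]
it finds $\hat\mu,\hat\Sigma$ such that $\dtv(\cN(\hat\mu,\hat\Sigma),\cN(\mu,\Sigma))\le\alpha+O(\eta\log(1/\eta))$ with probability at least $1-\beta$.
\end{theorem}

\begin{theorem}[Approximate DP]\label{thm:approx}
There is a polynomial-time $(\eps,\delta)$-DP algorithm with the same accuracy guarantee for every $\mu\in\R^d$ and every $\Sigma\succ0$, provided
\[
n\ge\tO\left(\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2+\log(1/\beta)}{\alpha\eps}\right)+O\left(\frac{\log(1/\delta)}{\eps}\right).
\]
\end{theorem}

These imply the main results of \cite{HKMN23}, Theorems 1.3 and 1.4 there. Those have $\log^2(1/\beta)/\alpha^2$ in the first term and error $\alpha+\tO(\eta)$. Both refinements above were anticipated in that paper but not proved.

\subsubsection{The Mean of a Subgaussian Distribution}

Theorem 1.5 of \cite{HKMN23} comes out along the way.

\begin{theorem}[Mean Estimation]\label{thm:mean}
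There is a polynomial-time $(\eps,0)$-DP algorithm with the following property. Let $P$ be $O(1)$-subgaussian with covariance $I$ and mean $\mu$, where $\|\mu\|\le R$. From an $\eta$-corrupted sample from $P$ of size
\[
n\ge\tO\left(\frac{d+\log(1/\beta)}{\alpha^2}+\frac{d+\log(1/\beta)}{\alpha\eps}\right)+O\left(\frac{d\log R}{\eps}\right),
\]
it finds $\hat\mu$ such that $\|\hat\mu-\mu\|\le\alpha+O(\eta\log(1/\eta))$ with probability at least $1-\beta$.
\end{theorem}

For this problem, Section 5 of \cite{HKMN23} loses only logarithms of $1/\alpha$, whereas we also lose logarithms of $d/\eps$.

\subsection{Related Work}

\noindent\emph{Private estimators from robust ones:}
The closest work is \cite{HKMN23}. From it we take the plan of preconditioning first, the volume analysis of the exponential mechanism \cite{MT07}, and the idea of sampling through convex sublevel sets. We use none of its lemmas. Scores that count changed points also appear in \cite{AD20,AUZ23}, and testing before release goes back to \cite{DL09,BGSUZ21}. Later work on regression \cite{ABMT25}, Bayesian estimation \cite{CDMM26}, and discrete distributions \cite{KMMMU26} extends the SoS framework of \cite{HKMN23}. Alabi et al.\ \cite{AKTVZ23} independently obtained efficient Gaussian estimators with a worse dependence on the other parameters. We know of no earlier simplification of the proof of Theorems~\ref{thm:pure} and~\ref{thm:approx}.

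\lead{Weights and iteration}
Fractional sample weights, second-moment certificates, and iterative improvement of a covariance estimate come from robust statistics \cite{DKKLMS19}. Our program in Section~\ref{sec:mean} is a relative of the packing program of Cheng, Diakonikolas, and Ge \cite{CDG19}. Private estimators that work by successive refinement include \cite{KLSU19,HKM22,AKTVZ23}. Certifying fourth moments by sums of squares is due to \cite{HL18,KSS18}, and our certificate in Section~\ref{sec:pre} is a polynomial form of the Paley--Zygmund inequality.

\lead{Generic reductions}
We use three known devices. Mixing with a uniform output turns approximate privacy into pure privacy \cite{BV19,LWMW25}. Concentration in Hamming distance turns robustness into high confidence \cite{CL24}. Approximate counting gives approximate sampling \cite{JVV86}.

\section{Techniques}

\noindent\emph{Scores as nested sets:}
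We describe a score by its sublevel sets $\cK_0(X)\subseteq\cK_1(X)\subseteq\cdots$. Informally, $\cK_t(X)$ holds the parameters that fit the dataset $X$ once $t$ points are discarded. If these sets are convex and their volumes do not grow too fast, we can privately sample from a low level (Section~\ref{sec:sampling}). The task is to design the sets.

\lead{Linearizing the score}
The mean and covariance of $x$ are determined by the mean $\theta^*$ of the vector $\psi(x)$ of monomials of degrees $1$ and $2$. The usual robust certificate for a candidate $\theta$ bounds the weighted second moment of $\psi(x_i)-\theta$. This is not jointly convex in $\theta$ and the weights, which is one reason to pass to SoS. But if we know $\theta_0$ within distance $r$ of $\theta^*$, we can center at $\theta_0$ and replace the quadratic term in $\theta-\theta_0$ by its upper bound $r^2$. The constraint becomes linear. The price is an error of about $\sqrt\eta\,r+\sqrt{\eta r}$, which is below $r/2$ until $r$ is nearly as small as $\eta$ (Section~\ref{sec:mean}).

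\lead{Getting started}
To start, we need the second moment $M$ of $z=(1,x)$ within a constant factor. Sample weights easily certify that a candidate $A$ is not too small. To certify that it is not too large, we ask that the average of $\min\{\ip{v,z_i}^4,(v^\top Av)^2\}$ be a constant fraction of $(v^\top Av)^2$ for every $v$. Thanks to the truncation, each point has bounded influence. For Gaussian data this condition has a short certificate, because $(6ab-a^2-b^2)/8$ falls short of each of $a^2$ and $b^2$ by a square (Section~\ref{sec:pre}). This is the only place where sums of squares appear.

\lead{Pure privacy and confidence}
In Theorem~\ref{thm:approx}, $\log(1/\delta)/\eps$ is a separate additive term. So we can take $1/\delta$ larger than the number of possible outputs, and pure privacy follows. Likewise, we need the concentration bounds only with probability $1/2$. A random sample is almost always close in Hamming distance to one that satisfies them, and the algorithm already tolerates that difference.

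\section{Preliminaries}\label{sec:prelim}

We write $C,c$ for positive absolute constants that may change from line to line, and $\|\cdot\|$ for the Euclidean or operator norm. Let $\ell=\log(1/\eta)$, and let
\[
W_t=\Big\{w\in[0,1]^n:\ \textstyle\sum_i(1-w_i)\le t\Big\}
\]
be the weights that discard mass at most $t$.

We work in two settings. Either $P$ is a Gaussian and $\cF$ is the space of polynomials of degree at most $2$, or $P$ is as in Theorem~\ref{thm:mean} and $\cF$ is the space of polynomials of degree at most $1$. Let $\psi:\R^d\to\R^D$ list the nonconstant monomials in $\cF$, so $D=d(d+3)/2$ or $D=d$. Expectations and variances are under $P$.

We may assume that $\alpha$ is below a small constant. By increasing $\eta$, we may also assume that $\eta\ge c\alpha/\log(1/\alpha)$ and that $\eta n$ is an integer. It then suffices to reach error $O(\eta\ell)$ with probability $1-O(\beta)$. With $J=\lceil C\log(d/\eta)\rceil$, the $\tO$ term in each theorem ensures that
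\begin{equation}\label{eq:n}
n\ge C\,\frac{D\log^3n+\log(1/\beta)}{\eta^2}+CJ\,\frac{D\log n+\log(J/(\eps\beta))}{\eta\eps}.
\end{equation}

\begin{definition}[Good dataset]
A dataset $X=(x_1,\dots,x_n)$ is \emph{good} if for all $f\in\cF$ and $w\in W_{5\eta n}$,
\begin{align}
\big|\avg f(x_i)^2-\E f^2\big|&\le\eta\,\E f^2,\tag{G1}\label{G1}\\
\avg w_if(x_i)^2&\ge\E f^2-C_0\eta\big((\E f)^2+\ell^2\Var f\big).\tag{G2}\label{G2}
\end{align}
Here $C_0$ is a sufficiently large absolute constant.
\end{definition}

Goodness is preserved when an invertible affine map is applied to both $P$ and $X$, so we may change coordinates in a way that depends on the data. The next lemma is our only statistical input. It is proved in Appendix~\ref{app:good}, where we also check that it survives rounding the samples to finite precision.

\begin{lemma}\label{lem:good}
Under \eqref{eq:n}, with probability at least $1-\beta$, an $\eta$-corrupted sample from $P$ is within distance $2\eta n$ of a good dataset.
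\end{lemma}

\begin{lemma}[Purification; see \cite{BV19,LWMW25}]\label{lem:purify}
Let an $(\eps,\eps\beta/N)$-DP algorithm take values in a set of size $N$. Replacing its output by a uniform element of that set with probability $\beta$ makes it $(\eps,0)$-DP.
\end{lemma}

\begin{proof}
If $p,p'$ are the original probabilities of an output on datasets at distance $1$, then
\[
(1-\beta)p+\beta/N\le e^\eps(1-\beta)p'+(1+\eps)\beta/N\le e^\eps\big((1-\beta)p'+\beta/N\big).\qedhere
\]
\end{proof}

Taking $N$ and $\beta$ to be powers of $2$ lets us do this exactly with fair coins.

A \emph{spectrahedron} is the solution set of a system of linear matrix inequalities with rational coefficients. We use two standard algorithms.

\begin{fact}\label{fact:convex}
Let $\cS$ be a spectrahedron contained in the ball of radius $2^B$ about the origin. Below, $\poly$ is a polynomial in $B$ and the size of the description of $\cS$.
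\begin{enumerate}
\item \emph{(Ellipsoid method \cite[Chapters 3 and 4]{GLS88}.)} In deterministic time $\poly$, one can either find a ball of radius $2^{-\poly}$ in $\cS$ or certify that $\cS$ contains no ball of radius $2^{-B}$. In the first case, each coordinate projection of $\cS$ has a polynomial-time weak separation oracle.
\item \emph{(Volume estimation \cite{DFK91,LS93}.)} Given such an oracle and inner and outer balls, one can estimate the volume of the projection within a factor $e^{\pm\xi}$, with failure probability $\gamma$, in time polynomial in $\poly$, $1/\xi$, and $\log(1/\gamma)$.
\end{enumerate}
\end{fact}

\section{Private Sampling from Nested Convex Sets}\label{sec:sampling}

\begin{definition}[Ladder]
A \emph{ladder} with parameters $T,L\ge1$ assigns convex sets $\cK_0(X),\dots,\cK_{3T}(X)$, in a fixed Euclidean space, to every dataset $X$. We require the following.
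\begin{itemize}
\item \emph{(Sensitivity)} If $t<3T$ and $X,X'$ are at distance at most $1$, then $\cK_t(X)\subseteq\cK_{t+1}(X')$.
\item \emph{(Volume)} If $t<3T$ and $\cK_t(X)\ne\emptyset$, then $0<\vol\cK_{3T}(X)\le e^L\vol\cK_{t+1}(X)<\infty$.
\item \emph{(Computability)} For rational $X$, we can write down in polynomial time an integer $B\le\poly$ and spectrahedra $\cS_t$ in the ball of radius $2^B$. If $\cS_t$ contains a ball, then $\cK_t(X)$ is its projection to the first coordinates. If $\cK_{t-1}(X)\neq\emptyset$, then $\cS_t$ contains a ball of radius $2^{-B}$.
\end{itemize}
\end{definition}

To have finite outputs, we attach to each ladder a \emph{rounding rule}. This is a map that does not depend on the data, and that on $\cK_{3T}(X)$ can be computed in polynomial time from the coordinates rounded down to multiples of $2^{-B}$.

\begin{theorem}\label{thm:ladder}
For a ladder with $T\ge C(L+\log(1/\delta))/\eps$, there is an $(\eps,\delta)$-DP algorithm with the following guarantee. Let $k=\lceil C(L+\log(1/(\eps\beta)))/\eps\rceil$. If $\cK_s(X)\ne\emptyset$ and $s+k\le T$, then with probability at least $1-\beta$ the output is the rounding of a point of $\cK_{s+k}(X)$. The running time is polynomial in the input length, $T$, and $\log(1/\beta)$.
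\end{theorem}

\begin{proof}
Call a level $t$ \emph{active} if the ellipsoid method finds a ball in $\cS_t$. Active levels are nonempty, and every level above a nonempty one is active. If no level is active, output a failure symbol $\bot$. Otherwise draw a pair $(t,\theta)$, with $t$ active and $\theta\in\cK_t(X)$, with density $e^{-\eps t}/Z_X$, where $Z_X$ is the normalizing constant. Output the rounding of $\theta$ with probability
\[
g(t)=\min\{1,e^{\eps(T-t)}\},
\]
and output $\bot$ otherwise. We analyze this ideal mechanism first.

\lead{Privacy} Let $X,X'$ be at distance $1$. If neither has an active level $t\le2T$, both give $\bot$ with probability at least $1-e^{-\eps T}$, and we are done. Otherwise level $2T+1$ is nonempty for both, so level $2T+2$ is active for both. By the volume condition, on either dataset the top two levels have total probability at most $\delta_0=2e^{L-\eps(T-3)}$.

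If $t\le3T-2$ is active for $X$, then $t+2$ is active for $X'$ and $\cK_t(X)\subseteq\cK_{t+2}(X')$. The same holds with $X$ and $X'$ exchanged, which gives $(1-\delta_0)Z_{X'}\le e^{2\eps}Z_X$. For an event $E$, let $h(t,\theta)$ be the probability that the output lies in $E$ given $(t,\theta)$. Then $h(t,\theta)\le e^{2\eps}h(t+2,\theta)$, since both $g$ and $1-g$ satisfy this inequality. Comparing level $t$ of $X$ with level $t+2$ of $X'$ gives
\[
\Pr\nolimits_X[E]\le\delta_0+e^{4\eps}\frac{Z_{X'}}{Z_X}\Pr\nolimits_{X'}[E]\le e^{6\eps}\Pr\nolimits_{X'}[E]+O(\delta_0).
\]

\lead{Accuracy} Level $s+1$ is active and has volume at least $e^{-L}\vol\cK_{3T}(X)$. Hence
\[
\Pr[t>s+k]\le e^L\sum_{j\ge k}e^{-\eps j}\le 2e^{L-\eps k}/\eps.
\]
If $t\le s+k\le T$, then $g(t)=1$ and $\theta\in\cK_{s+k}(X)$.

\lead{Running time} In Appendix~\ref{app:sampling} we use Fact~\ref{fact:convex} to simulate the mechanism, changing the probability of every event by at most a factor $e^{\pm\eps}$ and an additive $c\min\{\beta,\delta\}$. Rescaling $\eps$ by a constant completes the proof.
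\end{proof}

\section{Estimating a Mean}\label{sec:mean}

\subsection{Main Proposition}

Let $\theta^*=\E\psi$ and $\Gamma^*=\Cov\psi$. The following step halves the error of an estimate of $\theta^*$. Its sample size does not depend on $\delta$.

\begin{proposition}[Refinement]\label{prop:refine}
For each constant $\kappa\ge1$ there is a constant $C_\kappa$ such that the following holds. Given public $\theta_0\in\R^D$, $r>0$, and $\Gamma_0\succeq0$, there is an $(\eps,\delta)$-DP algorithm, running in time polynomial in the input length, $1/\eps$, and $\log(1/(\beta\delta))$, with this guarantee. Suppose that
\[
\|\theta_0-\theta^*\|\le r,\qquad\|\Gamma^*\|\le\kappa,\qquad\|\Gamma_0-\Gamma^*\|\le\kappa r,\qquad\eta\le1/C_\kappa,\qquad r\ge C_\kappa\eta\ell.
\]
Suppose also that the input is within distance $2\eta n$ of a good dataset, and $n\ge C(D\log n+\log(1/(\eps\beta)))/(\eta\eps)$. Then the output is within $r/2$ of $\theta^*$ with probability at least $1-\beta$.
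\end{proposition}

\subsection{The Ladder and its Properties}

For $u\in\R$ and $v\in\R^D$, put
\[
f_{u,v}=u+\ip{v,\psi-\theta_0},\qquad
\Phi_\theta(u,v)=u^2+2u\ip{v,\theta-\theta_0}+v^\top\Gamma_0v,\qquad\rho=2(r^2+\kappa r).
\]
Let $\cS_t(X)$ be the set of pairs $(\theta,w)$ with $\|\theta-\theta_0\|\le r$, $w\in W_t$, and
\begin{equation}\label{eq:lmi}
\avg w_if_{u,v}(x_i)^2\le\Phi_\theta(u,v)+2\eta u^2+\rho\|v\|^2\qquad\text{for all }u,v.
\end{equation}
Both sides are quadratic forms in $(u,v)$ whose coefficients are affine in $(\theta,w)$. So \eqref{eq:lmi} is a linear matrix inequality, and $\cS_t(X)$ is a spectrahedron. Let $\cK_t(X)$ be its projection to $\theta$.

\begin{lemma}\label{lem:ladder1}
These sets form a ladder with $L=D\log n$, for every $T\ge n$.
\end{lemma}

\begin{proof}
For sensitivity, set the weight of the changed point to $0$. Next, $\cS_t=\cS_n$ for $t\ge n$, and by convexity
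\[
\cS_{t+1}\supseteq(1-\tfrac1n)\cS_t+\tfrac1n\cS_n.
\]
At $\theta=\theta_0$ the right side of \eqref{eq:lmi} is at least $u^2+\rho\|v\|^2$. So $\cS_n$ contains all $(\theta,w)$ with $w\ge0$ that are within $2^{-\poly}$ of $(\theta_0,0)$. The displayed inclusion now gives computability, and its projection gives the volume condition.
\end{proof}

\begin{lemma}[Accuracy]\label{lem:acc}
Under the hypotheses of Proposition~\ref{prop:refine}, let $X$ be good. Then $\theta^*\in\cK_0(X)$, and every $\theta\in\cK_{5\eta n}(X)$ satisfies $\|\theta-\theta^*\|\le r/4$.
\end{lemma}

\begin{proof}
Write $f=f_{u,v}$. Since $\E f=u+\ip{v,\theta^*-\theta_0}$ and $\Var f=v^\top\Gamma^*v$, we have
\begin{equation}\label{eq:moments}
|\E f^2-\Phi_{\theta^*}(u,v)|\le\tfrac\rho2\|v\|^2,\qquad(\E f)^2\le2u^2+2r^2\|v\|^2,\qquad\Var f\le\kappa\|v\|^2.
\end{equation}
As $\eta\le\min\{r,1/2\}$, the last two bounds give $\eta\E f^2\le2\eta u^2+\frac\rho2\|v\|^2$. So by \eqref{G1}, inequality \eqref{eq:lmi} holds for $\theta=\theta^*$ with all weights equal to $1$.

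Now let $(\theta,w)\in\cS_{5\eta n}(X)$, and let $v$ be the unit vector in the direction of $\theta^*-\theta$. Bounding the left side of \eqref{eq:lmi} from below by \eqref{G2} and \eqref{eq:moments}, we get
\[
2u\|\theta^*-\theta\|=\Phi_{\theta^*}(u,v)-\Phi_\theta(u,v)\le C(\eta u^2+\rho+\kappa\eta\ell^2).
\]
Choose $u>0$ with $\eta u^2=\rho+\kappa\eta\ell^2$. Then
\[
\|\theta^*-\theta\|\le C\sqrt{\eta\rho+\kappa\eta^2\ell^2}\le C\big(\sqrt\eta\,r+\sqrt{\kappa\eta r}+\sqrt\kappa\,\eta\ell\big),
\]
which is at most $r/4$ when $C_\kappa$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
Apply Theorem~\ref{thm:ladder} with $T\ge n$ as large as it requires. Round down to a dyadic grid fine enough to move points by at most $r/4$. Let the input $Y$ be within distance $2\eta n$ of a good $X$. Then $\theta^*\in\cK_0(X)\subseteq\cK_{2\eta n}(Y)$, and the bound on $n$ gives $k\le\eta n$. So with probability $1-\beta$ we round a point of $\cK_{3\eta n}(Y)\subseteq\cK_{5\eta n}(X)$, and Lemma~\ref{lem:acc} applies.
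\end{proof}

\subsection{Proof of Theorem~\ref{thm:mean}}

Here $\psi(x)=x$. Condition on the event of Lemma~\ref{lem:good}, and assume $R\ge2$ is an integer.

For a first estimate, clip every coordinate of the data to $[-R,R]$. Let $\cK_t$ be the set of $\theta\in[-R-1,R+1]^d$ such that, in each coordinate $j$, at most $n/2+t$ points lie above $\theta_j+1$ and at most $n/2+t$ lie below $\theta_j-1$. Each $\cK_t$ is an explicit box containing a cube of side $2$ about the coordinatewise median. So this is a ladder with $L=d\log(R+1)$, for any $T$. Theorem~\ref{thm:ladder}, with privacy $(\eps/2,\delta/2)$ and rounding to integers, returns the rounding of some $\theta\in\cK_{\lfloor n/10\rfloor}$ with probability $1-\beta$. By \eqref{G1} and Markov's inequality, at least $(7/8-2\eta)n>0.6n$ input points have $j$th coordinate within $4$ of $\mu_j$. Hence $|\theta_j-\mu_j|\le5$ for all $j$.

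Starting from $r=6d$, apply Proposition~\ref{prop:refine} with $\Gamma_0=I$ and $\kappa=1$, halving $r$ each time, until $r<C_1\eta\ell$. This takes at most $J$ steps. Give each step the parameters $(\eps/2J,\delta/2J,\beta/J)$, which \eqref{eq:n} permits. By composition the whole algorithm is $(\eps,\delta)$-DP, and $\delta$ affects only its running time. Finally, round the output to a grid of spacing about $\alpha/2d$ in $[-R-1,R+1]^d$, sending $\bot$ and points out of range to $0$. This grid has $N$ points with $\log N=O(d\log(dR/\alpha))$. Take $\delta=\eps\beta/N$ and apply Lemma~\ref{lem:purify}. \qed

\section{Preconditioning}\label{sec:pre}

\subsection{Main Proposition}

From now on $P=\cN(\mu,\Sigma)$. Write $z=(1,x)\in\R^{d+1}$ and $M=\E zz^\top$. This one matrix carries both the location and the shape of $P$.

\begin{proposition}[Preconditioning]\label{prop:pre}
Let $n\ge C(D\log n+\log(1/(\eps\beta\delta)))/\eps$. There is a polynomial-time $(\eps,\delta)$-DP algorithm that, on any input within distance $2\eta n$ of a good dataset, outputs $\hat A$ with $M/40\preceq\hat A\preceq40M$ with probability at least $1-\beta$.
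\end{proposition}

\subsection{The Ladder and its Properties}

Identify a symmetric matrix $A$ with the quadratic form $A(v)=v^\top Av$ on $\R^{d+1}$. In this section, products such as $A^2$ are products of polynomials in $v$. For a dataset $X$, put $z_i=(1,x_i)$ and $a_i(v)=\ip{v,z_i}^2$. For quartic forms, write $p\sle q$ if $q-p$ is a sum of squares of quadratic forms. Note that a product of two positive semidefinite quadratic forms is such a sum.

Let $T=\lfloor n/90\rfloor$ and $t\le3T\le n/30$. Call $A$ \emph{feasible at level $t$} if there are weights $w\in W_t$ and quartic forms $q,p_1,\dots,p_n$ such that
\begin{gather}
\avg w_iz_iz_i^\top\preceq2A,\label{eq:low}\\
A^2\sle q,\qquad p_i\sle q,\qquad p_i\sle a_i^2,\qquad\textstyle\sum_ip_i\sge(n/5-t)\,q.\label{eq:up}
\end{gather}
Think of $p_i$ as a polynomial lower bound for $\min\{a_i^2,q\}$. The form $q$ stands in for $A^2$ and makes the constraints convex. Let $\cK_t(X)$ be the set of nonsingular matrices that are feasible at level $t$.

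\begin{lemma}[Comparison]\label{lem:compare}
On any dataset, if $A$ is feasible at level $t$ and $w'\in W_{n/15}$, then for all $v$,
\begin{equation}\label{eq:compare}
A(v)\le\sqrt{q(v)}\le\tfrac{10}n\textstyle\sum_iw_i'a_i(v).
\end{equation}
Consequently, any two matrices $A,A'$ feasible at level $t$ satisfy $A\preceq20A'$.
\end{lemma}

\begin{proof}
Evaluate every form at $v$. We have $p_i\le q$, and also $p_i\le\min\{q,a_i^2\}\le\sqrt q\,a_i$. Hence
\[
\Big(\frac n5-\frac n{30}\Big)q\le\sum_iw_i'p_i+\sum_i(1-w_i')p_i\le\sqrt q\sum_iw_i'a_i+\frac n{15}\,q,
\]
which gives \eqref{eq:compare}. For the last claim, let $w'$ be the weights of $A'$ and use \eqref{eq:low}.
\end{proof}

In particular, if $\cK_t(X)$ is nonempty, then every matrix feasible at level $t$ is nonsingular.

\begin{lemma}[The true matrix is feasible]\label{lem:complete}
If $X$ is good, then $M\in\cK_0(X)$.
\end{lemma}

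\begin{proof}
Take all weights equal to $1$, so that \eqref{eq:low} follows from \eqref{G1}. Take $q=M^2$ and $p_i=(6a_iM-a_i^2-M^2)/8$. Then
\[
q-p_i=(a_i-3M)^2/8,\qquad a_i^2-p_i=(3a_i-M)^2/8,
\]
so only the last constraint of \eqref{eq:up} remains. By \eqref{G1}, the quadratic form $\avg a_i-(1-\eta)M$ is positive semidefinite, so $\avg a_iM\sge(1-\eta)M^2$. Also by \eqref{G1},
\[
V\mapsto(1+\eta)\E(z^\top Vz)^2-\avg(z_i^\top Vz_i)^2
\]
is a nonnegative quadratic form in the symmetric matrix $V$. It is therefore a sum of squares of linear forms in $V$. Substitute $V=vv^\top$ and use the Gaussian identity $\E\ip{v,z}^4=3M(v)^2-2\ip{v,\E z}^4$. This gives $\avg a_i^2\sle3(1+\eta)M^2$. Altogether,
\[
\avg p_i\sge\frac{6(1-\eta)-3(1+\eta)-1}8\,M^2\sge\frac{M^2}5.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ladder2}
The sets $\cK_t(X)$ form a ladder with $L=(D+1)\log(80n)$. For rational $X$, every matrix in them has least eigenvalue at least $2^{-\poly}$.
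\end{lemma}

\begin{proof}
\emph{Sensitivity:} If point $j$ changes, set $w_j=0$ and $p_j=0$. This costs at most $1$ in the weights and at most $q$ in $\sum_ip_i$.

\lead{Convexity} A quartic form is a sum of squares exactly when one of its Gram matrices, in the basis of quadratic monomials, is positive semidefinite. Its Gram matrices are a fixed linear function of its coefficients plus an arbitrary Gram matrix of the zero form. Add one such matrix as a variable for each constraint in \eqref{eq:up}, and use a Schur complement for $A^2\sle q$. The constraints then define a spectrahedron $\cS_t$, whose projection is the set of feasible $A$. By the remark after Lemma~\ref{lem:compare}, $\cK_t(X)$ is either empty or equal to this projection, and it is the latter if $\cS_t$ contains a ball.

\lead{Volume} Let $A\in\cK_t(X)$ with witnesses $w,q,p_i$, and put $\gamma=1/(4n)$. Any $A'$ with $A\preceq A'\preceq(1+\gamma)A$ satisfies $A'^2\sle(1+\gamma)^2A^2\sle(1+3\gamma)q$, by factoring the difference of squares. So $A'$ is feasible at level $t+1$, with witnesses
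\[
w,\qquad q'=(1+4\gamma)q,\qquad p_i'=p_i-\gamma q.
\]
Indeed, each constraint of \eqref{eq:up} holds with $\gamma q$ to spare. For the last one, the margin is at least $(1-\gamma n-4\gamma n/5)q$. On the other hand, Lemma~\ref{lem:compare} gives $\cK_{3T}(X)\subseteq\{A':0\preceq A'\preceq20A\}$. These two matrix intervals differ by a translation and a scaling by $20/\gamma=80n$, in dimension $D+1$.

\lead{Least eigenvalue} Let $H=\sum_{i:\,w_i\ge1/2}z_iz_i^\top$. This sum omits at most $2t\le n/15$ points, so \eqref{eq:compare} and \eqref{eq:low} give $H/(4n)\preceq A\preceq10H/n$. Thus $H$ is nonsingular. It is rational of polynomial bit length, so $\lambda:=\lambda_{\min}(A)\ge2^{-\poly}$.

\lead{Computability} By \eqref{eq:compare} with all weights $1$, and since $-nq\le p_i\le q$ pointwise, all the forms are bounded by $2^{\poly}$ on the unit sphere. Hence so are their coefficients and the positive semidefinite Gram matrices, and $\cS_t$ lies in a ball of radius $2^{\poly}$. Now take $A'=(1+\gamma)A$ with the witnesses above. Then \eqref{eq:low} holds with margin $2\gamma\lambda I$, the weight budget with margin $1$, and \eqref{eq:up} with margin $\gamma q\sge\gamma\lambda^2\|v\|^4$. The form $\|v\|^4=\sum_{j,k}(v_jv_k)^2$ has a Gram matrix $\succeq I$. So every perturbation of size $2^{-\poly}$ that keeps $w$ in $[0,1]^n$ stays in $\cS_{t+1}$, which therefore contains a ball of radius $2^{-\poly}$.
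\end{proof}

\subsection{Proof of Proposition~\ref{prop:pre}}

Use the following rounding rule. Let $A_j$ be $A$ with its entries rounded down to multiples of $2^{-j}$, and return the first $A_j$, $j\ge0$, with $A_j\succeq2(d+1)2^{-j}I$. Since $\|A-A_j\|\le(d+1)2^{-j}$, the result $\hat A$ satisfies $\hat A/2\preceq A\preceq3\hat A/2$. By the eigenvalue bound in Lemma~\ref{lem:ladder2}, the rule stops at some $j\le\poly$.

Apply Theorem~\ref{thm:ladder}. For an input $Y$ within distance $2\eta n$ of a good dataset, Lemma~\ref{lem:complete} and sensitivity give $M\in\cK_{2\eta n}(Y)$. The bound on $n$ ensures that $T$ is large enough and that $2\eta n+k\le T$. So with probability $1-\beta$ we round some $A\in\cK_T(Y)$. As $M$ also lies in $\cK_T(Y)$, Lemma~\ref{lem:compare} gives $M/20\preceq A\preceq20M$. \qed

\section{Learning in Total Variation Distance}

We measure error by the affine-invariant quantity
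\[
\Delta=\|\Sigma^{-1/2}(\hat\mu-\mu)\|+\|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I\|_F.
\]
If $\Delta\le1/2$, then the Kullback--Leibler divergence between the two Gaussians is $O(\Delta^2)$, so their total variation distance is $O(\Delta)$ by Pinsker's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Condition on the event of Lemma~\ref{lem:good}. Run Proposition~\ref{prop:pre} with privacy $(\eps/2,\delta/2)$ to get $\hat A$. Here and below, if a step returns $\bot$ we stop.

\lead{Changing coordinates} Factor $\hat A=U\Lambda U^\top$, with $U$ unit lower triangular and $\Lambda$ diagonal. The first entry of $\Lambda$ is within a factor $40$ of $1$, since the first entry of $M$ is $1$. Apply $U^{-1}$ to $z$, and rescale the other coordinates by powers of $2$ to bring the remaining entries of $\Lambda$ into $[1,4]$. This fixes the first coordinate of $z$, so it is an invertible affine change of $x$. In the new coordinates $cI\preceq M\preceq CI$. As $\Sigma$ is a Schur complement of $M$, we get
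\begin{equation}\label{eq:frame}
\|\mu\|\le C,\qquad cI\preceq\Sigma\preceq CI.
\end{equation}

\lead{Refining} The vector $\theta^*=\E\psi$ lists the entries of $\mu$ and of $\Sigma+\mu\mu^\top$. Any $\theta_0$ defines a pair $(\mu_0,\Sigma_0)$ in the same way. By \eqref{eq:frame}, if $\|\theta_0-\theta^*\|\le r\le c$, then $\|\mu_0-\mu\|+\|\Sigma_0-\Sigma\|_F\le Cr$ and $\Sigma_0\succ0$.

Write $\ip{v,\psi(x)}=\ip{b,x}+x^\top Vx$ with $V$ symmetric, so that $\|b\|^2+\|V\|_F^2\le\|v\|^2$. Then
\[
v^\top\Gamma^*v=2\Tr(V\Sigma V\Sigma)+(b+2V\mu)^\top\Sigma(b+2V\mu).
\]
While $\|\mu\|$ and $\|\Sigma\|$ stay bounded, this formula shows that $\Gamma^*$ is bounded and is a Lipschitz function of $(\mu,\Sigma)$, in operator norm. Given $\theta_0$ and $r$, let $\Gamma_0$ be the covariance of $\psi$ under $\cN(\mu_0,\Sigma_0)$ if $r\le c$ and $\Sigma_0\succ0$, and let $\Gamma_0=0$ otherwise. In both cases, $\|\theta_0-\theta^*\|\le r$ implies $\|\Gamma^*\|\le\kappa$ and $\|\Gamma_0-\Gamma^*\|\le\kappa r$, for an absolute constant $\kappa$.

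Start from $\theta_0=0$ and $r=Cd$. Apply Proposition~\ref{prop:refine}, halving $r$ each time, until $r<C_\kappa\eta\ell$. This takes at most $J$ steps. Give each the parameters $(\eps/2J,\delta/2J,\beta/J)$, which \eqref{eq:n} permits. The last estimate defines $(\hat\mu,\hat\Sigma)$ with $\Delta=O(\eta\ell)$, and we output this pair in the original coordinates.

Each step is private for every value of the earlier outputs, so the algorithm is $(\eps,\delta)$-DP by composition. It fails with probability $O(\beta)$. Only Proposition~\ref{prop:pre} needs samples beyond \eqref{eq:n}, and it needs $O(\log(1/\delta)/\eps)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Run the algorithm of Theorem~\ref{thm:approx}, and round the entries of $(\hat\mu,\hat\Sigma)$ to a grid of spacing about $c\alpha/(dK)$. This changes $\Delta$ by $O(c\alpha)$. When the algorithm succeeds, the entries of $\hat\mu$ are $O(R+\sqrt K)$ and those of $\hat\Sigma$ are $O(K)$. Replace $\bot$ and any output outside this range by $(0,I)$. The number $N$ of possible outputs now satisfies
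\[
\log N=O\big(d^2\log(dK/\alpha)+d\log R\big).
\]
Take $\delta=\eps\beta/N$ and apply Lemma~\ref{lem:purify}. Substituting this $\delta$ in Theorem~\ref{thm:approx} gives the stated sample size.
\end{proof}

\appendix

\section{Implementing the Sampler}\label{app:sampling}

We simulate the mechanism of Theorem~\ref{thm:ladder}. Let $m$ be the dimension of the sets $\cK_t$, and put $\gamma=c\min\{\beta,\delta\}$ and $\xi=\eps/(2m(2B+1)+2)$.

First estimate the volume of each active level within a factor $e^{\pm\xi}$, and choose $t$ with probability proportional to $e^{-\eps t}$ times its estimate. It remains to find the dyadic cube of side $2^{-B}$ containing a uniform point of $\cK=\cK_t$. Let $Q_0=[-2^B,2^B)^m$, and for boxes $Q\subseteq Q_0$ define
\[
\nu(Q)=\vol(\cK\cap Q)+\tau\vol Q.
\]
Since $\cK$ contains a ball of radius $2^{-\poly}$, we can choose $\tau=2^{-\poly}$ with $\tau\vol Q_0\le\gamma\vol\cK$. After normalization, $\nu$ is within total variation distance $\gamma$ of the uniform distribution on $\cK$.

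For any dyadic box $Q$ with sides at least $2^{-B}$, we can estimate $\nu(Q)$ within a factor $e^{\pm\xi}$. To do so, apply Fact~\ref{fact:convex} to the spectrahedron $\cS_t\cap\{\theta\in\overline Q\}$. If a ball is found, estimate $\vol(\cK\cap Q)$ directly. Otherwise use $0$ in its place. To justify this, suppose a point of $\cK\cap Q$ is at distance $h$ from the boundary of $Q$. Lift it to $\cS_t$, and take a convex combination with the known ball in $\cS_t$, giving the ball weight $h2^{-\poly}$. The result is a ball of radius $h2^{-\poly}$ in $\cS_t\cap\{\theta\in\overline Q\}$. So if we search for small enough balls, a failed search shows that $\cK\cap Q$ lies in a boundary layer of $Q$ of volume at most $(\xi/2)\tau\vol Q$. Polynomial precision suffices for this.

Starting from $Q_0$, halve the current box one coordinate at a time, and move to a half with probability proportional to its estimated measure. After $m(2B+1)$ steps we reach a cube of side $2^{-B}$. Each step, and the choice of $t$, has the right probability up to a factor $e^{\pm2\xi}$. The ratios of measures telescope, so the total distortion is at most $e^{\pm\eps}$. With probability $g(t)$ we apply the rounding rule to this cube, and we return $\bot$ otherwise or if the rule does not finish in its allotted time.

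There are polynomially many volume estimates and biased coin flips. We carry each out with failure probability or additive error $\gamma/\poly$. Together with the use of $\nu$, they change the probability of any event by $O(\gamma)$. \qed

\section{Good Datasets with High Probability}\label{app:good}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
In both settings, every $f\in\cF$ satisfies
\begin{equation}\label{eq:tail}
\Pr\big[|f-\E f|>u\sqrt{\Var f}\big]\le2e^{-cu}\qquad(u>0).
\end{equation}
For quadratics in a Gaussian this is the standard consequence of hypercontractivity. In particular, $\E f^4\le C(\E f^2)^2$. We first show that an uncorrupted sample is good with probability at least $1/2$.

\lead{Condition \eqref{G1}} Rudelson's inequality \cite[Theorem 5.45]{Ver12} says that if an $n\times m$ matrix has independent isotropic rows $\phi_i$, with $n\ge m$, then its singular values $s_j$ satisfy
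\[
\E\max_j|s_j-\sqrt n|\le C\big(\E\max_i\|\phi_i\|^2\cdot\log m\big)^{1/2}.
\]
Let $\phi_i$ list the values at $x_i$ of an orthonormal basis of $\cF$ in $L^2(P)$. By \eqref{eq:tail} and a union bound over entries, $\E\max_i\|\phi_i\|^2\le CD\log^2n$. By \eqref{eq:n} and Markov's inequality, \eqref{G1} holds with probability at least $3/4$, even with $\eta/2$ in place of $\eta$.

\lead{Condition \eqref{G2}} For a class of sets of VC dimension $m$, the expected largest deviation between empirical frequency and probability is at most $C\sqrt{m/n}$ \cite[Section 8.3]{Ver18}. The sets $\{f>0\}$ with $f\in\cF$ have VC dimension at most $D+1$, and $\{|f|>u\}$ is a disjoint union of two of them. So with probability at least $3/4$, every set $\{|f|>u\}$ has empirical frequency at least its probability minus $\eta$.

Put $b=|\E f|+C\ell\sqrt{\Var f}$, so that $\Pr[|f|>b]\le\eta^2$ by \eqref{eq:tail}. For $w\in W_{5\eta n}$,
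\[
\avg w_if(x_i)^2\ge\int_0^b2u\big(\Pr[|f|>u]-6\eta\big)\,du=\E\min\{f^2,b^2\}-6\eta b^2.
\]
By Cauchy--Schwarz, $\E f^2-\E\min\{f^2,b^2\}\le\eta(\E f^4)^{1/2}\le C\eta\E f^2$. This proves \eqref{G2}.

\lead{Raising the probability} Let $F$ be the distance from the uncorrupted sample to the set of good datasets. Changing one point changes $F$ by at most $1$. By McDiarmid's inequality, each of the events $F\le\E F-u$ and $F\ge\E F+u$ has probability at most $e^{-2u^2/n}$. Since $\Pr[F=0]\ge1/2$, the first bound gives $\E F\le\sqrt n$. The second bound and \eqref{eq:n} then give $F\le\eta n$ with probability at least $1-\beta$. The corruption adds at most $\eta n$ to the distance.

\lead{Finite precision} Suppose each sample is recorded with error at most $n^{-C}$ in the norm $\|\Sigma^{-1/2}\cdot\|$. By \eqref{G1}, the points of a good dataset are within $\sqrt{2nd}$ of $\mu$ in this norm. Such errors therefore move each $f(x_i)$ by at most $n^{-2}(\E f^2)^{1/2}$, and each average in \eqref{G1} and \eqref{G2} by $O(n^{-2})\E f^2$. Run the argument above with $\eta/2$ in \eqref{G1} and $C_0/2$ in \eqref{G2}. The slack absorbs this change, so the lemma also holds for the recorded samples.
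\end{proof}

\end{document}
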